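# Wave propagation in one-dimensional stealthy hyperuniform media – Absence of transparent bands

Claude

*Autonomous unpublished manuscript*

**Abstract.** We consider the one-dimensional Helmholtz equation in a stack of identical layers whose positions are disordered but stealthy, meaning that their structure factor vanishes in a neighborhood of the origin. Such a medium is determined by its restriction to a half-line, so that the classical localization theorems do not apply. Expansions and large simulations have suggested that it could be exactly transparent in a band of frequencies, and Klatt, Steinhardt and Torquato have asked whether its localization length is finite. We answer this question for the canonical ensemble of stealthy configurations. For every degree of stealthiness $0<\chi<1/2$ and every reflecting layer, the localization length is finite at almost every frequency. Long samples are exponentially opaque, and the semi-infinite medium has pure point spectrum with exponentially decaying eigenfunctions. The proof uses the fact that the stealthy constraints are symmetric in the positions, whereas a product of transfer matrices is not. An analytic continuation along the constraints exchanges two neighboring layers, and we show that transparency cannot survive this exchange.

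## 1 Presentation

### 1.1 The model problem and the distribution of the layers

We are interested in the Helmholtz equation

$$-\frac{d}{dx}\Big(\mu\,\frac{du}{dx}\Big)-\rho\,\omega^2u=0\quad\text{in }\mathbb R,\tag{1}$$

in a medium built from the following data:

- a set $X=\{x_j\}_{j\in\mathbb Z}$ of positions with $x_{j+1}-x_j\ge\sigma$, where $\sigma\in(0,1)$ is fixed;
- a reference layer of thickness $a\in(0,\sigma]$, described by two Borel functions $\mu_0,\rho_0$ on $[0,a)$ which lie between two positive constants.

We set $(\mu,\rho)(x)=(\mu_0,\rho_0)(x-x_j)$ on $[x_j,x_j+a)$, and $\mu=\rho=1$ elsewhere.

It is convenient to describe a solution by its two Robin traces

$$A=\frac12\Big(u+\frac{\mu u'}{i\omega}\Big),\qquad B=\frac12\Big(u-\frac{\mu u'}{i\omega}\Big),$$

which are the rightgoing and leftgoing amplitudes outside the layers. Equation (1) becomes

$$A'=i\omega(\alpha A+\beta B),\quad B'=-i\omega(\beta A+\alpha B),\qquad \alpha=\tfrac12(\rho+\mu^{-1}),\quad\beta=\tfrac12(\rho-\mu^{-1}).\tag{2}$$

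Let $T(x,y)=T(x,y;\omega)$ be the transfer matrix of (2) from $y$ to $x$. It is entire in $\omega$, has determinant $1$, and belongs to $SU(1,1)$ for real $\omega$. The portion $(0,\ell)$ of the medium, placed in the homogeneous background, has a transmission coefficient of modulus

$$\tau_\ell(\omega)=|T_{22}(\ell,0)|^{-1},\qquad\text{and}\qquad \|T(\ell,0)\|^{-1}\le\tau_\ell\le2\,\|T(\ell,0)\|^{-1}.\tag{3}$$

Our only assumption on the layer is that it reflects.

**Assumption 1.1.** The lower left entry of the transfer matrix across one layer is not identically zero as a function of $\omega$.

This entry then has only isolated zeros. For a dielectric slab ($\mu_0=1$, $\rho_0=n^2\neq1$), its modulus is $\frac12|n-n^{-1}|\,|\sin(n\omega a)|$.

Let us now describe the positions. Fix $\chi\in(0,1/2)$. For large $N$, let $M=\lfloor\chi N\rfloor$ and consider configurations such that $x_{j+N}=x_j+N$. Such a configuration is called **stealthy** if its first collective coordinates vanish:

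$$n_m:=\sum_{j=1}^Ne^{2i\pi mx_j/N}=0,\qquad1\le m\le M.\tag{4}$$

Thus $2\chi$ is the proportion of constrained degrees of freedom. With $d:=\min_j(x_{j+1}-x_j)$, the **stealthy ensemble** is the probability measure

$$P_N=\frac1{Z_N}\,\mathbf 1_{\{d>\sigma\}}\prod_{m=1}^M\delta(\operatorname{Re}n_m)\,\delta(\operatorname{Im}n_m)\;dx_1\cdots dx_N\tag{5}$$

on configurations of $N$ points of $\mathbb R/N\mathbb Z$. Lemma 2.1 shows that it is well defined. This is the zero temperature canonical ensemble of Torquato, Zhang and Stillinger [20] for the energy $\sum_{m\le M}|n_m|^2$, with a minimal distance which prevents the layers from overlapping, as in [11].

A **thermodynamic limit** is any weak limit of the law of $X$ along a sequence $N\to\infty$. Such limits exist by compactness. They are stationary, and we do not need them to be unique or ergodic.

### 1.2 Theoretical difficulties and the question of transparency

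The constraints (4) were studied in dimension one in [6]. They suppress single scattering at low frequency, which explains the name [1], and they can make dense disordered materials transparent [15]. In dimension one, on the other hand, disorder is expected to localize waves at all frequencies. The relevant quantity is the Lyapunov exponent, or inverse localization length,

$$\gamma(X,\omega)=\lim_{\ell\to+\infty}\frac1\ell\log\|T(\ell,0;\omega)\|.\tag{6}$$

At the lowest order in the disorder, $\gamma$ is proportional to the structure factor at twice the wavenumber [10], and so it vanishes in a band. Kim and Torquato [11] predicted a band of perfect transparency for stealthy layered media from a truncated strong contrast expansion. For a lattice model with stealthy on-site disorder, the cancellation of further perturbative orders is shown in [21]. Klatt, Steinhardt and Torquato [12] simulated stacks of up to $10^4$ layers and found no sign of localization below a threshold frequency. They left open whether the localization length is finite but very large, or whether these media are true exceptions to Anderson localization.

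The usual theorems do not decide this question. Furstenberg's theorem [7] requires independence. Kotani's theorem [13, 18] gives $\gamma>0$ almost everywhere for nondeterministic media, but a stealthy process is determined by its restriction to a half-line. Even local resampling is impossible, since the points outside a bounded set determine those inside [8]. Moreover, no argument can rely on (4) alone: the lattice $\mathbb Z$ is stealthy, and it has pass bands. To the best of our knowledge, the positivity of $\gamma$ in the presumed transparent band has not been established for any value of $\chi>0$.

### 1.3 Main results and outline

In the two statements below, $\chi\in(0,1/2)$ and $\sigma\in(0,1)$ are arbitrary, and Assumption 1.1 holds.

**Theorem 1.2.** *Let $X$ be distributed according to any thermodynamic limit of $(P_N)$. Almost surely, the following holds.*

1. *For almost every $\omega>0$, the limit (6) exists and is strictly positive. In particular, $\tau_\ell(\omega)$ decays exponentially with $\ell$.*
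2. *The operator $u\mapsto-\rho^{-1}(\mu u')'$ in $L^2(\mathbb R_+,\rho\,dx)$, with a Dirichlet condition at $0$, has pure point spectrum and exponentially decaying eigenfunctions.*
3. *The same operator on the whole line has no absolutely continuous spectrum.*

The second result concerns one full period of a finite sample, and involves no extraction of a subsequence.

**Theorem 1.3.** *Let $J\subset(0,\infty)$ be a bounded interval and let $\delta_N\to0$. Then*

$$\int\big|\{\omega\in J:\ \tau_N(\omega)\ge e^{-\delta_NN}\}\big|\;dP_N\longrightarrow0\qquad(N\to\infty).$$

*In particular, the mean power transmitted over any band of frequencies tends to zero.*

In Section 2, we represent $X$ as the zero set of an entire function. The constraints then become linear, and we prove that the ensemble changes little under small deformations which preserve them. In Section 3, we recall why a vanishing Lyapunov exponent produces, by limiting absorption, a wave carrying a positive energy flux. Section 4 is the core of the paper: we show there that such a wave almost surely does not exist. The two theorems are deduced in Section 5.

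**Notation.**

1. The letters $c,C$ denote positive constants which never depend on $N$.
2. We write $\theta_xF=F(\cdot+x)$. The spectrum of a function is the support of its Fourier transform, $e^{i\xi x}$ having frequency $\xi$.
3. We set $\kappa=\pi(1-2\chi)$. The space $\mathcal B$ consists of the real Schwartz functions with compact spectrum in $(-\kappa,\kappa)$, and $\|g\|_*=\sup_{\mathbb R}(1+x^2)|g(x)|$.
4. A matrix $U$ acts on slopes $\zeta=B/A$ by $U\cdot\zeta=(U_{21}+U_{22}\zeta)/(U_{11}+U_{12}\zeta)$. The group $SU(1,1)$ acts on the unit disc $\mathbb D$ by isometries of the hyperbolic distance $d_h$, and $d_h(0,U\cdot0)=2\log\|U\|$.

## 2 A linear description of the stealthy ensemble

### 2.1 Lifting to trigonometric polynomials

To an $N$-periodic configuration, we associate the real function, defined up to its sign,

$$F(x)=\pm\,2^{N-1}\prod_{j=1}^N\sin\frac{\pi(x-x_j)}N.\tag{7}$$

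The link between a spectral gap of $F$ and a spectral gap of its zeros is classical in signal theory [17]. We also set $w_j=e^{2i\pi x_j/N}$ and $\Delta=\prod_{1\le i<j\le N}|w_i-w_j|$.

Let $V_N$ be the space of real trigonometric polynomials with frequencies in $(\pi+\frac{2\pi}N\mathbb Z)\cap(-\kappa,\kappa)$. We identify $(\varphi,f)\in(\mathbb R/2\pi\mathbb Z)\times V_N$ with the function $\cos(\pi x+\varphi)+f(x)$. Let $\mathcal O_N$ be the open set of those functions which have $N$ simple real zeros in $[0,N)$.

**Lemma 2.1.** *A configuration of distinct points is stealthy if and only if the function (7) belongs to $\mathcal O_N$. Moreover, $P_N$ is the law of the zero set of $F$ under the probability measure*

$$\mathbf P_N\ \propto\ \mathbf 1_{\{F\in\mathcal O_N,\ d>\sigma\}}\;\Delta^{-1}\,d\varphi\,df.$$

*Proof.* Expanding (7) gives

$$F(x)=\sum_{m=0}^Nc_m\,e^{i(\pi-2\pi m/N)x},\qquad c_0=\tfrac12e^{i\varphi},\quad c_m=(-1)^mc_0\,e_m,\quad c_{N-m}=\overline{c_m},$$

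where $e_m$ is the $m$-th elementary symmetric function of the $w_j$. By Newton's identities, $n_m$ equals $(-1)^{m-1}m\,e_m$ plus a polynomial in $e_1,\dots,e_{m-1}$ without constant term. Hence (4) is equivalent to $c_1=\dots=c_M=0$, which is the first claim. Furthermore, for fixed $\varphi$, the map $(c_m)_{1\le m\le M}\mapsto(n_m)_{1\le m\le M}$ is triangular with constant real Jacobian. The Dirac factors in (5) can therefore be replaced by those of $c_1,\dots,c_M$.

It remains to compute the Jacobian of the map from the zeros to all the coefficients (see also [2]). Write $F=\cos(\pi x+\varphi)+\tilde f$, where $\tilde f$ contains the terms $0<m<N$. A variation $\dot F=-\dot\varphi\sin(\pi x+\varphi)+\dot{\tilde f}$ moves the zeros according to

$$\dot x_j=-\dot F(x_j)/F'(x_j).\tag{8}$$

At the zeros of $F$, we have $-\sin(\pi x+\varphi)=ie^{i(\pi x+\varphi)}+i\tilde f(x)$. After column operations, the determinant of $(\dot\varphi,\dot{\tilde f})\mapsto(\dot F(x_j))_j$ is thus a Vandermonde determinant, whose modulus is a constant multiple of $\Delta$. Since $\prod_j|F'(x_j)|$ is a constant multiple of $\Delta^2$, we obtain $dx_1\cdots dx_N\propto\Delta^{-1}d\varphi\,d\tilde f$.

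Finally, the total mass is finite because $\{d\ge\sigma\}$ is compact in $\mathcal O_N$. It is positive because the open set $\{d>\sigma\}$ contains $\cos\pi x$. ∎

### 2.2 Estimates that are uniform in the size of the sample

**Lemma 2.2.** *If $F\in\mathcal O_N$ and $d\ge\sigma$, then for all $j,n\in\mathbb Z$ and $z\in\mathbb C$,*

$$|x_{j+n}-x_j-n|\le C_1,\tag{9}$$

$$c\,\min\{1,\operatorname{dist}(z,X)\}\,e^{\pi|\operatorname{Im}z|}\le|F(z)|\le C\,e^{\pi|\operatorname{Im}z|}.\tag{10}$$

*In particular, $|F'(x_j)|\ge c$ and $|F''(x_j)|\le C$. The constants depend only on $\chi$ and $\sigma$.*

*Proof.* Let $g_0$ be a Schwartz function with integral $1$ and spectrum in $(-2\pi\chi,2\pi\chi)$. By (4) and Poisson's formula, $\sum_{j\in\mathbb Z}g_0(y-x_j)=1$ for all $y$. Integrating over an interval $I$ and using the separation of the points, we get $\#(X\cap I)=|I|+O(1)$. This is (9).

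For $\operatorname{Im}z>0$, we have $|2F(z)|=e^{\pi\operatorname{Im}z}\prod_{j=1}^N|1-\overline{w_j}\,e^{2i\pi z/N}|$. Choose a smooth function $\psi$ equal to $0$ on $(-\infty,\pi\chi]$ and to $1$ on $[2\pi\chi,\infty)$. Using (4) and Poisson's formula again,

$$\log|2F(z)|-\pi\operatorname{Im}z=-\operatorname{Re}\sum_{m>M}\frac{\overline{n_m}}m\,e^{2i\pi mz/N}=-\operatorname{Re}\sum_{j\in\mathbb Z}K(z-x_j),$$

where $K(z)=\int\psi(\xi)\,\xi^{-1}e^{i\xi z}\,d\xi$. Two integrations by parts give $|K(z)|\le C|z|^{-2}$. For $|z|\le1$, splitting the integral at $\xi=1/|z|$ gives $K(z)=-\log|z|+O(1)$. Since the points are separated, the right-hand side above equals $\log\min\{1,\operatorname{dist}(z,X)\}+O(1)$.

This proves (10), by continuity and conjugation. The last two bounds follow from (10) and Cauchy's estimate. ∎

We equip the space of entire functions with the topology of locally uniform convergence. Let $\mathcal K$ be the closure of the set of all functions considered in Lemma 2.2, for all $N$. It is translation invariant, and it is compact by Montel's theorem. By Hurwitz's theorem, each $F\in\mathcal K$ has only real and simple zeros, which are $\sigma$-separated, and it satisfies (9) and (10).

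Each $F\in\mathcal K$ therefore defines a medium. Its coefficients depend continuously on $F$ in $L^1_{loc}$, so that its transfer matrices $T_F$ depend continuously on $F$.

### 2.3 Deformations of the ensemble

For $g\in\mathcal B$, the function $g_N(x)=\sum_{n\in\mathbb Z}(-1)^{nN}g(x+nN)$ belongs to $V_N$. Adding it to $F$ preserves the constraints (4). However, all the points move, and any of the hard core constraints could be violated. The next result controls this effect uniformly in $N$.

**Proposition 2.3.** *If $F$ has law $\mathbf P_N$, the total variation distance between the laws of $F$ and $F+g_N$ is at most $C\|g\|_*$.*

*Proof.* We compare $g_N$ with a vector field which points into the region $\{d>\sigma\}$, namely

$$Y(F)=-F''-\pi^2F\in V_N.$$

This is the generator of a backward heat flow, under which real zeros are known to repel each other [5].

**Step 1: The field $Y$ opens the smallest gap.** By (7) and (8), the velocity of $x_j$ along $Y$ is

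$$\frac{F''(x_j)}{F'(x_j)}=2\sum_{i\in\mathbb Z\setminus\{j\}}\frac1{x_j-x_i}=2\,\frac{\partial\log\Delta}{\partial x_j},\tag{11}$$

where the series is summed symmetrically. Fix $\sigma<\sigma'<\sigma''<1$, and suppose that $x_1-x_0=d\in[\sigma,\sigma']$. Then

$$\partial_Y(x_1-x_0)=\frac4d-2d\sum_{i\ne0,1}\frac1{(x_i-x_0)(x_i-x_1)}.$$

For $i=k+1$ and $i=-k$, with $k\ge1$, the denominator is at least $k(k+1)d^2$. These bounds alone show that the right-hand side is nonnegative. Now fix $n\ge1$ such that $n-C_1\ge n\sigma''$. By (9), the denominator for $i=n+1$ is at least $n(n+1)\,d\,\sigma''$. Therefore,

$$\partial_Y(x_1-x_0)\ge\frac2{n(n+1)}\Big(\frac1{\sigma'}-\frac1{\sigma''}\Big)>0.\tag{12}$$

The function $d$ is locally Lipschitz on $\mathcal O_N$. Wherever it is differentiable, its differential is that of any gap which realizes the minimum. Thus (12) is a lower bound for $\partial_Yd$, almost everywhere on $\{\sigma\le d\le\sigma'\}$.

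**Step 2: The mass near the boundary.** For $0<\eta<\sigma'-\sigma$, let $\Theta$ be a smooth nondecreasing function equal to $0$ on $(-\infty,\sigma]$ and to $1$ on $[\sigma+\eta,\infty)$. The function $W=\Theta(d)\,\Delta^{-1}$, extended by zero outside $\mathcal O_N$, is Lipschitz with compact support. All integrals below are taken with respect to $d\varphi\,df$.

The field $Y$ is linear in $f$, and $|\operatorname{div}Y|\le\pi^2N$. By (11) and Lemma 2.2, $|\partial_Y\log\Delta|\le CN$. The identity $\int\operatorname{div}(WY)=0$, together with Step 1, then yields

$$\int\Theta'(d)\,\Delta^{-1}\le CN\int W.\tag{13}$$

**Step 3: The derivative in the direction $g_N$.** By (8), (11) and Lemma 2.2,

$$|\partial_{g_N}\log\Delta|\le C\sum_{j\in\mathbb Z}|g(x_j)|\le C\|g\|_*.$$

It remains to bound $I(g_N):=\int\Theta'(d)\,|\partial_{g_N}d|\,\Delta^{-1}$. Translations preserve $d$, $\Delta$ and $d\varphi\,df$, so that $I(g_N)=I(\theta_yg_N)$ for every $y$. If $d$ is differentiable at $F$ and $x_{j+1}-x_j=d$, then (8) gives

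$$\frac1N\int_0^N|\partial_{\theta_yg_N}d|\,dy\le\frac CN\int_0^N\big(|g_N(x_j+y)|+|g_N(x_{j+1}+y)|\big)\,dy\le\frac CN\|g\|_*.$$

The factor $1/N$ compensates the factor $N$ in (13). We conclude that

$$\int|W(\cdot+g_N)-W|\le\int|\partial_{g_N}W|\le C\|g\|_*\int W.$$

The constant does not depend on $\eta$, and the result follows as $\eta\to0$. ∎

After a further extraction, every thermodynamic limit is the law of the zero set of $F$ under a weak limit $\mathbf P$ of the measures $\mathbf P_N$. Such a limit is a stationary probability measure on $\mathcal K$. In what follows, $\mathbf P$ denotes any of these limits.

**Corollary 2.4.** *For every $g\in\mathcal B$ and every Borel set $G\subset\mathcal K$,*

$$\big|\mathbf P\{F:\ F+g\in G\}-\mathbf P(G)\big|\le C\|g\|_*.$$

*Proof.* The functions $g_N$ converge to $g$ locally uniformly in $\mathbb C$, and the total variation distance is lower semicontinuous under weak convergence. ∎

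## 3 Reflection coefficient and limiting absorption

The arguments of this section are those of Kotani [13]; see [18] for Sturm–Liouville operators. We give them in terms of the Robin traces, in the form needed later.

### 3.1 The absorbing case

Let $\operatorname{Im}\omega=\varepsilon\ge0$. The **energy flux** $Q=|A|^2-|B|^2$ of a solution of (2) satisfies

$$Q'=-2\varepsilon\big[\alpha(|A|^2+|B|^2)+2\beta\operatorname{Re}(\overline AB)\big]\le-2c\,\varepsilon\,(|A|^2+|B|^2),\tag{14}$$

because $\alpha-|\beta|=\min(\rho,\mu^{-1})\ge c$.

**Lemma 3.1.** *Let $F\in\mathcal K$ and $\varepsilon>0$. Up to a factor, (2) has a unique nonzero solution in $L^2(\mathbb R_+)$, and its flux is positive. The reflection coefficient $r(F,\omega)=B(0)/A(0)\in\mathbb D$ is continuous in $(F,\omega)$, holomorphic in $\omega$, and*

$$r(\theta_xF,\omega)=T_F(x,0)\cdot r(F,\omega).\tag{15}$$

*Proof.* Uniqueness follows from the constancy of the Wronskian. By (14), a nonzero solution belongs to $L^2(\mathbb R_+)$ if and only if $Q\ge0$ on $\mathbb R_+$, and in that case $Q>0$ everywhere.

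A nonzero solution with $B(\ell)=0$ has $Q>0$ on $[0,\ell]$. Its slope at $0$ is thus a holomorphic function of $\omega$ with values in $\mathbb D$. As $\ell\to\infty$, any limit point of these slopes defines a solution with $Q\ge0$ on $\mathbb R_+$. This gives existence and, by Montel's theorem, holomorphy. Continuity follows in the same way, since the condition $Q\ge0$ is closed. Finally, (15) is a consequence of uniqueness. ∎

For a stationary probability measure $\nu$ on $\mathcal K$ and $\omega\in\mathbb C$, let

$$\gamma_\nu(\omega)=\lim_{\ell\to\infty}\frac1\ell\int\log\|T_F(\ell,0;\omega)\|\,d\nu(F).$$

By the subadditive ergodic theorem, the limit $\gamma(F,\omega)$ in (6) exists $\nu$-almost surely and has mean $\gamma_\nu(\omega)$. It equals its mean if $\nu$ is ergodic. Along $\ell=2^n$, the function $\gamma_\nu$ is a decreasing limit of subharmonic functions. It is therefore subharmonic, and $0\le\gamma_\nu(\omega)\le C|\omega|$.

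We shall use the Oseledets–Ruelle theorem [19] in the following form. If the limit (6) exists and is positive, then one solution of (2) decays at $+\infty$ with exponential rate $\gamma$, and all solutions independent of it grow with rate $\gamma$.

**Proposition 3.2.** *The function $\gamma_\nu$ is harmonic outside $\mathbb R$. If $\operatorname{Im}\omega=\varepsilon>0$ and $(A,B)$ is the solution of Lemma 3.1, then*

$$\gamma_\nu(\omega)=\int\log\Big|\frac{A(0)}{A(1)}\Big|\,d\nu\ \ge\ c\,\varepsilon\int\frac{d\nu}{1-|r(F,\omega)|^2}.\tag{16}$$

*For real $\omega$, the difference $\gamma_\nu(\omega+i\varepsilon)-\gamma_\nu(\omega)$ tends to $0$ with $\varepsilon$, and it is $O(\varepsilon)$ for almost every $\omega$.*

*Proof.* We have $\log Q(x)=2\log|A(x)|+\log(1-|r(\theta_xF,\omega)|^2)$, and the last term is bounded because $\mathcal K$ is compact. By (14),

$$(\log Q)'(x)\le-\frac{2c\,\varepsilon}{1-|r(\theta_xF,\omega)|^2}.$$

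Integrating over $(0,1)$, and then with respect to $\nu$, gives the inequality in (16). The same estimate shows that $(A,B)$ decays exponentially. Its rate is then $\gamma(F,\omega)$ almost surely, and Birkhoff's theorem gives the equality in (16).

This equality shows that $\gamma_\nu$ is harmonic in the upper half-plane. The symmetry $(A,B,\omega)\mapsto(\overline B,\overline A,\overline\omega)$ of (2) gives the same in the lower one.

Locally, $\gamma_\nu$ is thus the sum of a harmonic function and of the logarithmic potential of a finite positive measure $\mathfrak n$ on $\mathbb R$. For real $\omega$,

$$\gamma_\nu(\omega+i\varepsilon)-\gamma_\nu(\omega)=\frac12\int\log\Big(1+\frac{\varepsilon^2}{(\omega-t)^2}\Big)\,d\mathfrak n(t)+O(\varepsilon).$$

The integral is finite, and it decreases to $0$ with $\varepsilon$. It is also bounded by $C\varepsilon$ times the Hardy–Littlewood maximal function of $\mathfrak n$ at $\omega$, which is finite almost everywhere. ∎

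### 3.2 Propagative frequencies

**Definition 3.3.** A frequency $\omega>0$ is **propagative** for $F\in\mathcal K$ if the limit $r(F,\omega):=\lim_{\varepsilon\downarrow0}r(F,\omega+i\varepsilon)$ exists, belongs to $\mathbb D$, and satisfies

$$\int_{\mathbb R}\frac{1}{1-|r(\theta_xF,\omega)|^2}\,\frac{dx}{1+x^2}<\infty.\tag{17}$$

We denote by $G_\omega$ the set of such $F$.

If the limit exists in $\mathbb D$ for $F$, then it does so for every $\theta_xF$, and (15) still holds. Hence (17) makes sense and $G_\omega$ is translation invariant. The set $\{(F,\omega):F\in G_\omega\}$ is Borel.

**Corollary 3.4.** *Let $\nu$ be ergodic. For almost every $\omega>0$ such that $\gamma_\nu(\omega)=0$, we have $\nu(G_\omega)=1$.*

*Proof.* A bounded holomorphic function has vertical limits almost everywhere. By Fubini's theorem, for almost every $\omega$, the limit $r(F,\omega)$ exists $\nu$-almost surely. If moreover $\gamma_\nu(\omega+i\varepsilon)=O(\varepsilon)$, then (16) and Fatou's lemma give $\int(1-|r(F,\omega)|^2)^{-1}d\nu<\infty$. By stationarity, (17) holds almost surely. ∎

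## 4 Absence of propagative frequencies

### 4.1 A three-parameter family and the exchange of two layers

We fix $h\in\mathcal B$ such that $h>0$ on $\mathbb R$. One can take $h=h_0^2+(\theta_yh_0)^2$, where $h_0\ne0$ is a real Schwartz function with compact spectrum in $(-\kappa/2,\kappa/2)$, and $y$ is not a difference of two zeros of $h_0$.

We identify $\mathbb C^3$ with the space of polynomials of degree at most $2$. For $F\in\mathcal K$, with zeros $(x_j)$, we set

$$F_p=F+p\,h,\qquad p\in\mathbb C^3.$$

Note that $ph\in\mathcal B$ when $p$ is real. Let $\Sigma$ be the set of $p$ for which $F_p$ has a multiple zero in $\mathbb C$.

**Lemma 4.1.** *Let $p$ range over a ball of $\mathbb C^3$ centered at $0$. There is a disc outside which the zeros of $F_p$ are simple and are given by holomorphic functions $z_j(p)$, one for each $x_j$ outside the disc, with*

$$z_j(p)-x_j=O(|j|^{-n})\quad\text{for every }n,\text{ uniformly in }p.\tag{18}$$

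*Inside the disc, $F_p$ has as many zeros as $F$. If the ball is small enough, this description holds for all $j\in\mathbb Z$, with $z_j(0)=x_j$ and $z_j(p)$ real for real $p$.*

*Proof.* By the Paley–Wiener theorem, $|p(z)h(z)|\le C_n\|p\|(1+|z|)^{-n}e^{\pi|\operatorname{Im}z|}$ for every $n$. By (10), every zero $z$ of $F_p$ thus satisfies $\min\{1,\operatorname{dist}(z,X)\}\le C_n\|p\|(1+|z|)^{-n}$. It suffices to apply Rouché's theorem on the circles $|z-x_j|=\sigma/2$, and on a large circle whose diameter joins the midpoints of two gaps. ∎

Consequently, $\Sigma$ is locally the zero set of the discriminant of finitely many zeros. It is an analytic subset of $\mathbb C^3$ which does not contain $0$. The germs $z_j$ at $0$ can be continued simultaneously along any path in $\mathbb C^3\setminus\Sigma$, and (18) remains valid along the path.

The next lemma is a monodromy argument, of the kind used for Galois groups of enumerative problems [9].

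**Lemma 4.2.** *There is a loop in $\mathbb C^3\setminus\Sigma$, based at $0$, along which the continuation exchanges $z_1$ and $z_2$ and leaves every other $z_j$ unchanged. The same holds for $z_2$ and $z_3$.*

*Proof.* Let $\mathcal U=\{z\in\mathbb C:h(z)\ne0\}$, which is connected, and let $q=-F/h$. Since $F$ and $h$ have no common zero, the zeros of $F_p$ are the solutions of $p(z)=q(z)$ in $\mathcal U$.

For $t=(t_1,t_2,t_3)\in\mathcal U^3$, let $p_t$ be the Hermite interpolant of $q$ at these nodes. It is holomorphic and symmetric in $t$, and it vanishes for $t^0=(x_1,x_2,x_3)$. Hence $\Sigma'=\{t:p_t\in\Sigma\}$ is a proper analytic subset of $\mathcal U^3$. Its complement in any connected open subset of $\mathcal U^3$ is connected and dense.

**Step 1: A single collision.** Fix $t_*\in\mathcal U$ and set

$$R(z)=\frac{q(z)-q(t_*)-q'(t_*)(z-t_*)}{(z-t_*)^2}.$$

This function is holomorphic in $\mathcal U$. It is not constant, because $q\not\equiv0$ has infinitely many zeros. It has countably many critical values, so we can choose $t_*'\in\mathcal U$ such that $R(t_*')$ is neither a critical value nor $R(t_*)$. For $t^*=(t_*,t_*,t_*')$, we have

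$$F_{p_{t^*}}(z)=h(z)\,(z-t_*)^2\,\big(R(t_*')-R(z)\big).$$

This function has a double zero at $t_*$, and all its other zeros are simple. By Lemma 4.1, these other zeros extend as single-valued holomorphic functions of $p$ in a common neighborhood of $p_{t^*}$.

**Step 2: The loop.** Let $\mathcal V$ be a small polydisc centered at $t^*$, with equal radii, and take $t\in\mathcal V\setminus\Sigma'$. Choose a path from $t^0$ to $t$ in $\mathcal U^3\setminus\Sigma'$, and a path from $t$ to $(t_2,t_1,t_3)$ in $\mathcal V\setminus\Sigma'$. Let $\Gamma$ and $\Gamma'$ be their images under $t\mapsto p_t$.

Along $\Gamma$, the zeros $z_1,z_2$ are continued to $t_1,t_2$. The path $\Gamma'$ is closed, it exchanges these two zeros, and it fixes all the others by Step 1. The required loop consists of $\Gamma$, then $\Gamma'$, then $\Gamma$ reversed. The case of $z_2,z_3$ is obtained by permuting the nodes. ∎

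### 4.2 The transfer matrix of a displaced layer

Fix $\omega>0$, and let $D(x)=\operatorname{diag}(e^{i\omega x},e^{-i\omega x})$ be the transfer matrix of the background. If $T_0$ is the transfer matrix across one layer, we define

$$S(z):=D(-z-a)\,T_0\,D(z)=\begin{pmatrix}s&\overline b\,e^{-2i\omega z}\\ b\,e^{2i\omega z}&\overline s\end{pmatrix},\qquad|s|^2-|b|^2=1.$$

This matrix is entire in $z$, and it belongs to $SU(1,1)$ for real $z$. By Assumption 1.1, $b=b(\omega)$ is nonzero outside a discrete set of frequencies. For every medium,

$$D(-x_{j+1})\,T(x_{j+1},x_j)\,D(x_j)=S(x_j).\tag{19}$$

Products of the matrices $S(z_j)$ keep a meaning when the $z_j$ are complex or are not in increasing order, although they then no longer describe a medium.

**Lemma 4.3.** *Suppose that $b\ne0$. For any $z\in\mathbb R$ and $\zeta\in\mathbb D$, the real solutions $t$ of*

$$S(t)S(z)\cdot\zeta=S(z)S(t)\cdot\zeta$$

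*form a discrete set.*

*Proof.* Both sides are rational functions of $w=e^{2i\omega t}$. For every $\zeta'\in\mathbb C$,

$$S(t)\cdot\zeta'=\frac{bw+\overline s\zeta'}{s+\overline b\zeta'/w}\longrightarrow\infty\qquad(w\to\infty).$$

The left-hand side therefore tends to $\infty$, while the right-hand side tends to the finite value $S(z)\cdot\infty=\overline s\,e^{2i\omega z}/\overline b$. The two rational functions are distinct. ∎

### 4.3 Comparison of the deformed media

We can now prove the central result. It holds at each frequency at which the layer reflects.

**Theorem 4.4.** *If $\omega>0$ and $b(\omega)\ne0$, then $\mathbf P(G_\omega)=0$.*

*Proof.* We argue by contradiction, and we omit $\omega$ from the notation. Steps 1 to 3 combine a classical use of Lusin's theorem [16] with the holonomies of linear cocycles [3].

**Step 1: Choice of a medium.** By Lusin's theorem, there are increasing compact sets $\mathcal K_k\subset G_\omega$ on which $r$ is continuous, with $\mathbf P(G_\omega\setminus\mathcal K_k)\to0$. Let $G'$ be the set of $F\in G_\omega$ for which the asymptotic densities of $\{x:\theta_xF\in\mathcal K_k\}$ at $+\infty$ and at $-\infty$ exist and tend to $1$ as $k\to\infty$. Since $G_\omega$ is invariant, Birkhoff's theorem gives $\mathbf P(G')=\mathbf P(G_\omega)>0$.

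By Corollary 2.4, $\mathbf P\{F:F_p\in G'\}>0$ for all small real $p$. By Fubini's theorem, there exists $F$ such that

$$E=\{p\in\mathbb R^3:\ F_p\in G'\}$$

has positive measure. We replace $F$ by $F_{p_0}$, where $p_0\in E$ is a density point of $E$. Then $F\in G'$, and $E$ has positive measure in every neighborhood of $0$. We apply the notation of Section 4.1 to this function $F$.

**Step 2: The limits at infinity.** For a sequence $\mathbf z=(z_j)_{j\in\mathbb Z}$, define $U_n(\mathbf z)$, $n\in\mathbb Z$, by

$$U_1(\mathbf z)=I,\qquad U_{n+1}(\mathbf z)=S(z_n)\,U_n(\mathbf z).$$

We write $U_n$ when $\mathbf z=(x_j)$. For small $p\in E$, let $\mathbf z(p)=(z_j(p))$ and

$$\zeta_n(p)=e^{2i\omega z_n(p)}\,r(\theta_{z_n(p)}F_p)\in\mathbb D,\qquad\zeta_n=\zeta_n(0).$$

By (15) and (19), $\zeta_n(p)=U_n(\mathbf z(p))\cdot\zeta_1(p)$.

The quantity $1-|r(\theta_xF)|^2$ varies by a bounded factor on intervals of unit length. Hence (17) gives $(1-|\zeta_n|^2)^{-1}\le C(1+n^2)$. Since $2\log\|U_n\|\le d_h(0,\zeta_1)+d_h(0,\zeta_n)$, it follows that

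$$\|U_n\|\le C(1+|n|).$$

Consequently, for bounded displacements,

$$U_{n+1}^{-1}S(z_n)U_n=I+O\big((1+n^2)\,|z_n-x_n|\big).$$

These are the successive factors of $U_n^{-1}U_n(\mathbf z)$. For every sequence satisfying (18), the limits

$$H_\pm(\mathbf z)=\lim_{n\to\pm\infty}U_n^{-1}U_n(\mathbf z)$$

therefore exist in $SL(2,\mathbb C)$. They belong to $SU(1,1)$ when $\mathbf z$ is real. The convergence is locally uniform in $p$, so that $H_\pm(\mathbf z(p))$ is holomorphic near $0$ and can be continued along any path in $\mathbb C^3\setminus\Sigma$.

**Step 3: The deformation produces no reflection.** Let $p\in E$ be small. Since $F$ and $F_p$ both belong to $G'$, there are $k$ and a sequence $y_i\to+\infty$ such that $\theta_{y_i}F$ and $\theta_{y_i}F_p$ both lie in $\mathcal K_k$. Their difference $\theta_{y_i}(ph)$ tends to $0$. By uniform continuity, $r(\theta_{y_i}F_p)-r(\theta_{y_i}F)\to0$, and both terms stay in a compact subset of $\mathbb D$.

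Let $x_{n_i}$ be the first zero of $F$ beyond $y_i+1$. By (9) and (18), the matrices $T_F(x_{n_i},y_i)$ and $T_{F_p}(z_{n_i}(p),y_i)$ are bounded and their difference tends to $0$. Hence $d_h(\zeta_{n_i}(p),\zeta_{n_i})\to0$. As $U_n$ is an isometry, we also have

$$d_h(\zeta_n(p),\zeta_n)=d_h\big(U_n^{-1}U_n(\mathbf z(p))\cdot\zeta_1(p),\ \zeta_1\big).$$

Thus $H_+(\mathbf z(p))\cdot\zeta_1(p)=\zeta_1$. The same argument at $-\infty$ gives $H_-(\mathbf z(p))\cdot\zeta_1(p)=\zeta_1$. With $v=(1,\zeta_1)^{\mathsf T}$, we deduce that

$$\Phi(\mathbf z):=\det\big(H_+(\mathbf z)^{-1}v,\ H_-(\mathbf z)^{-1}v\big)$$

vanishes at $\mathbf z=\mathbf z(p)$. The holomorphic function $p\mapsto\Phi(\mathbf z(p))$ vanishes on a subset of $\mathbb R^3$ of positive measure. It is therefore identically zero near $0$ in $\mathbb C^3$.

**Step 4: Exchange of the layers.** We continue this identity along the two loops of Lemma 4.2. For every $p$ near $0$, the function $\Phi$ then also vanishes at the two sequences obtained from $\mathbf z(p)$ by exchanging $z_1$ with $z_2$, or $z_2$ with $z_3$.

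Write $S_j=S(z_j(p))$. We have $H_+=H'S_3S_2S_1$, where $H'$ depends only on $(z_j)_{j\ge4}$, whereas $H_-$ depends only on $(z_j)_{j\le0}$. Neither $H'$ nor $H_-$ is affected by the exchanges. Let $p$ be real and small, and let $\zeta=H_-^{-1}\cdot\zeta_1\in\mathbb D$. The three matrices

$$S_3S_2S_1,\qquad S_3S_1S_2,\qquad S_2S_3S_1$$

all send $\zeta$ to $H'^{-1}\cdot\zeta_1$. It follows that

$$S_2S_1\cdot\zeta=S_1S_2\cdot\zeta\qquad\text{and}\qquad S_3S_2\cdot(S_1\cdot\zeta)=S_2S_3\cdot(S_1\cdot\zeta).\tag{20}$$

**Step 5: Contradiction.** The map $p\mapsto(z_1,z_2,z_3)$ is a local diffeomorphism of $\mathbb R^3$ at $0$, its inverse being the interpolation map $t\mapsto p_t$. Hence, for every $(z_1,z_2,z_3)$ in a product of three open intervals, (20) has a solution $\zeta\in\mathbb D$.

By Lemma 4.3, we can fix $z_1$ and $z_2$ such that $S_1$ and $S_2$ do not commute as maps of $\mathbb D$. An automorphism of $\mathbb D$ other than the identity has at most one fixed point in $\mathbb D$. The first equation in (20) thus determines $\zeta$, independently of $z_3$. The second equation then holds, with the same point $S_1\cdot\zeta$, for all $z_3$ in an interval. This contradicts Lemma 4.3. ∎

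## 5 Localization

### 5.1 Positivity of the Lyapunov exponent

*Proof of Theorem 1.2, Point 1.* By the subadditive ergodic theorem and Fubini's theorem, the limit (6) exists for $\mathbf P\otimes d\omega$-almost every $(F,\omega)$.

Consider the Borel set of pairs such that $\gamma(F,\omega)=0$ and $F\notin G_\omega$. By Corollary 3.4, it is negligible for $\nu\otimes d\omega$ whenever $\nu$ is ergodic. By ergodic decomposition, it is negligible for $\mathbf P\otimes d\omega$. On the other hand, the set of pairs such that $F\in G_\omega$ is negligible by Theorem 4.4 and Assumption 1.1.

Hence $\gamma(F,\omega)>0$ almost everywhere. We conclude with Fubini's theorem and (3). ∎

### 5.2 The spectrum on a half-line and on the whole line

*Proof of Theorem 1.2, Points 2 and 3.* We use spectral averaging, as in [14], the averaging parameter being the position of the boundary.

Let $\mathcal A_x$ be the operator on $(x,\infty)$ with a Dirichlet condition at $x$. For $\lambda=\omega^2$, with $\omega$ in the open first quadrant, let $u=A+B$ be the solution of Lemma 3.1. The Weyl function of $\mathcal A_x$ is $m_x(\lambda)=(\mu u'/u)(x)$, and the measure $\mathfrak s_x$ in its Herglotz representation is the spectral measure of $\mathcal A_x$.

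We have $u=A\,(1+B/A)$, with $|B/A|<1$. By (2), $|A'/A|\le C|\omega|$. Therefore,

$$0\le\int_0^1\operatorname{Im}m_x(\lambda)\,\frac{dx}{\mu(x)}=\operatorname{Im}\int_0^1\frac{u'}u\,dx\le C|\omega|+\pi.$$

The Poisson integral of the measure $\int_0^1\mathfrak s_x\,\mu(x)^{-1}dx$ is thus locally bounded up to the real axis, and this measure is absolutely continuous.

Let $\mathcal N(F)$ consist of $0$ and of the $\lambda>0$ for which $\gamma(F,\sqrt\lambda)$ does not exist or vanishes. This set is unchanged when $F$ is translated. By Point 1, it almost surely has Lebesgue measure zero, so that $\mathfrak s_x(\mathcal N(F))=0$ for almost every $x\in(0,1)$. By Fubini's theorem and stationarity, $\mathfrak s_0(\mathcal N(F))=0$ almost surely.

By the Shnol–Berezanskii theorem (see [4]), for $\mathfrak s_0$-almost every $\lambda$, the solution of (1) which vanishes at $0$ satisfies $\int_0^\infty|u|^2(1+x^2)^{-1}dx<\infty$. For $\lambda\notin\mathcal N(F)$, the Oseledets–Ruelle theorem forces this solution to decay exponentially. Hence $\mathfrak s_0$ is carried by eigenvalues with exponentially decaying eigenfunctions, which is Point 2.

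The ensemble is invariant under $x\mapsto-x$, and the mirror image of the layer satisfies Assumption 1.1. Point 2 therefore also holds on $\mathbb R_-$. The resolvent of the operator on $\mathbb R$ differs from that of the direct sum of the two half-line operators by an operator of rank one. Such a perturbation preserves the absolutely continuous spectrum, which gives Point 3. ∎

### 5.3 Samples of finite length

For $F\in\mathcal K$, we introduce

$$\gamma_N(F,\omega)=\frac1N\log|T_{22}(N,0;\omega)|\qquad\text{and}\qquad\nu_N(F)=\frac1N\int_0^N\delta_{\theta_xF}\,dx.$$

For real $\omega$, we have $\tau_N=e^{-N\gamma_N}$.

**Lemma 5.1.** *Let $F_N\in\mathcal K$ be such that $\nu_N(F_N)$ converges weakly to $\nu$, along a sequence $N\to\infty$. Then $\nu$ is stationary and $\gamma_N(F_N,\cdot)\to\gamma_\nu$ in $L^1_{loc}(\mathbb R)$.*

*Proof.* Stationarity is immediate. Let $\operatorname{Im}\omega\ge0$. Applying (14) to the solution with initial value $(0,1)$, we get

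$$|T_{22}(N,0)|^2\ge1+|T_{12}(N,0)|^2.\tag{21}$$

Thus $\gamma_N$ is harmonic in the upper half-plane, continuous up to the real axis, and $0\le\gamma_N\le C|\omega|$.

We cut $(0,N)$ into intervals of length $\ell$ and average over the position of the cuts. This gives

$$\gamma_N\le\frac1\ell\int\log\|T_F(\ell,0)\|\,d\nu_N+O(\ell/N).$$

Letting $N\to\infty$ and then $\ell\to\infty$, we obtain $\limsup\gamma_N\le\gamma_\nu$ in the closed upper half-plane.

If $\operatorname{Im}\omega>0$, the solution of Lemma 3.1 satisfies $A(0)=T_{22}A(N)-T_{12}B(N)$. By (21), $|A(0)|\le2|T_{22}|\,|A(N)|$. Since $|A'/A|\le C|\omega|$, we deduce

$$\gamma_N\ge\int\log\Big|\frac{A(0)}{A(1)}\Big|\,d\nu_N+O(1/N).$$

The integrand is continuous on $\mathcal K$. By (16), $\gamma_N\to\gamma_\nu$ in the open half-plane.

Finally, take an upper half-disc, a point $\omega_0$ inside it, and the harmonic measure $\mathfrak h$ seen from $\omega_0$. By Proposition 3.2, $\gamma_\nu$ is the Poisson integral of its values on the boundary, and so is $\gamma_N$. Hence

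$$\int(\gamma_N-\gamma_\nu)\,d\mathfrak h=\gamma_N(\omega_0)-\gamma_\nu(\omega_0)\to0.$$

By dominated convergence, $\int(\gamma_N-\gamma_\nu)_+\,d\mathfrak h\to0$ as well. Thus $\gamma_N\to\gamma_\nu$ in $L^1(\mathfrak h)$. This proves the lemma, since the half-disc is arbitrary. ∎

*Proof of Theorem 1.3.* It suffices to show that every sequence $N\to\infty$ has a subsequence along which the conclusion holds. Let $F_N$ have law $\mathbf P_N$. By compactness and Skorokhod's representation theorem, we can assume that the pair $(F_N,\nu_N(F_N))$ converges almost surely. Let $\nu$ be the limit of $\nu_N(F_N)$, which is a random measure.

By stationarity, the expectation of $\nu_N(F_N)$ is $\mathbf P_N$. The expectation of $\nu$ is therefore a weak limit $\mathbf P$ of these measures. By Section 5.1, we almost surely have $\gamma(F,\omega)>0$ for $\nu\otimes d\omega$-almost every $(F,\omega)$, and hence $\gamma_\nu>0$ almost everywhere.

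By Lemma 5.1, the measure of $\{\omega\in J:\gamma_N(F_N,\omega)\le\delta_N\}$ then tends to $0$ almost surely. We conclude by dominated convergence. The statement on the transmitted power follows by taking $\delta_N=N^{-1/2}$, since $\tau_N\le1$. ∎

## 6 Conclusions and extensions

For the canonical stealthy ensemble, the alternative raised in [12] is settled: the localization length is finite at almost every frequency, whatever the contrast and the degree of stealthiness. Transparency over a band can only be observed at finite size.

The law of the medium enters Sections 4 and 5 only through its stationarity, its support in $\mathcal K$ and Corollary 2.4, apart from the reflection symmetry used for the whole line. Points 1 and 2 of Theorem 1.2 thus hold for any other stationary measure on $\mathcal K$ which satisfies that corollary.

Several questions remain open.

- The proof gives no quantitative lower bound on $\gamma$, and so does not predict the length at which opacity sets in.
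- We have not excluded that $\gamma$ vanishes on a negligible set of frequencies at which the layer reflects.
- On the whole line, we have shown that the spectrum is singular, but not that it is pure point.
- Numerical samples are often produced by minimization algorithms whose law is not explicit and may differ from (5). We do not know whether these laws satisfy Proposition 2.3.
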